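\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{key}{Keywords}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\ep{\varepsilon}
\def\one{\mathbf 1}

\title{The optimal symmetry of ground states for competing variational systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of competitive gradient systems
\[
-\Delta u_i+V_i(|x|)u_i=P_{u_i}(u),\qquad i=1,\dots,k,
\]
with Dirichlet conditions in a ball or an annulus of $\R^N$. By a theorem of Mari\c s, they are radially symmetric with respect to a $k$-dimensional subspace. Tavares and Weth lowered this dimension for $k=2$, under additional hypotheses, and asked whether it can be lowered for $k\ge3$. We remove the additional hypotheses, and we show that the answer is negative for all $k\ge3$ and $N\ge2$. In particular, the ground states of the cubic system with three components in a ball of $\R^3$ may have no symmetry at all.
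\end{abstract}

\begin{key}
Competitive systems, ground states, Nehari set, partial symmetry, symmetry breaking.
\end{key}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a ball or an annulus centered at the origin. This paper deals with the problem
\begin{equation}\label{sys}
-\Delta u_i+V_i(x)u_i=P_{u_i}(u),\quad u_i>0\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega,\qquad i=1,\dots,k,
\end{equation}
in the framework of Tavares and Weth \cite{TW}. (The diffusion constants allowed there can be scaled out.) The energy is
\[
E(u)=\frac12\sum_{i=1}^k\|u_i\|_i^2-\int_\Omega P(u)\,dx,\qquad \|v\|_i^2=\int_\Omega(|\nabla v|^2+V_iv^2)\,dx .
\]
Let $\cH^+$ be the set of all $u\in H^1_0(\Omega;\R^k)$ whose components are nonnegative and nontrivial. For $t\in C^+:=[0,\infty)^k$ we write $tu=(t_1u_1,\dots,t_ku_k)$. A \emph{ground state} is a minimizer for
\[
c=\inf_{\cN}E,\qquad \cN=\Bigl\{u\in\cH^+:\ \|u_i\|_i^2=\int_\Omega P_{u_i}(u)u_i\,dx\ \text{ for all }i\Bigr\}.
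\]
Put $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ if $N=2$. The basic assumptions of \cite{TW} are that $P\in C^2(\R^k)$ and that, for all $i,j$ and $u\in C^+$:
\begin{itemize}
\item[(P0)] $V_i\in L^\infty(\Omega)$ and $\inf V_i>-\lambda_1(\Omega)$, where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta$;
\item[(P1)] $|P_{u_iu_j}(u)|\le C(1+|u|^{p-2})$ for some $p\in(2,2^*)$;
\item[(P2)] $P(0)=0$, and $P_{u_i}(u)=0$ if $u_i=0$;
\item[(P3)] $P_{u_i}(u)\le P_{u_i}(0,\dots,u_i,\dots,0)\ne0$ if $u_i>0$;
\item[(P4)] for some $\alpha>0$, the matrix $\bigl(\delta_{ij}(1+\alpha)P_{u_i}(u)u_i-P_{u_iu_j}(u)u_iu_j\bigr)_{i,j}$ is negative semidefinite.
\end{itemize}
Under these assumptions, ground states exist and all of them solve \eqref{sys}, see \cite[Theorem 1.1]{TW}. Keeping the labels of that paper, we also consider the conditions
\begin{itemize}
\item[(P5)] $P_{u_iu_i}(u)\le0$ if $u\in C^+$ and $u_i=0$;
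\item[(P6)] $P_{u_iu_j}(u)<0$ if $i\ne j$ and $u\in(0,\infty)^k$.
\end{itemize}
The last one says that the system is strictly competitive.

Suppose that the potentials are radial. We call $u$ radially symmetric with respect to a subspace $W\subset\R^N$ if it is invariant under the group $O(W^\perp)$ of orthogonal maps fixing $W$ pointwise. Let $d(u)$ be the smallest dimension of such a subspace. Thus $d(u)\le1$ means axial symmetry, and $d(u)=N$ means that $u$ has no hyperplane of symmetry. A general theorem of Mari\c s \cite{Ma} on minimizers under $k$ constraints gives $d(u)\le k$ for ground states if $k\le N-2$. His examples show that this is optimal for arbitrary integral constraints, but competition may force more symmetry. Indeed, for $k=2$ and under (P0)--(P6), it is shown in \cite[Theorem 1.3]{TW} that a classical ground state lying in
\[
\cM=\{u\in\cH^+:\ E(tu)\to-\infty\ \text{ as }|t|\to\infty,\ t\in C^+\}
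\]
has components which are \emph{foliated Schwarz symmetric with respect to antipodal points}. That is, for some unit vector $e$ both components depend only on $|x|$ and $x\cdot e$, the first being nondecreasing and the second nonincreasing in $x\cdot e$.

Tavares and Weth left open whether the bound of Mari\c s can also be improved for $k\ge3$. Later symmetry results concern cooperative systems \cite{DP,WW}, or cubic systems made of two cooperative groups which compete with each other \cite{ST}. They do not cover three mutually competing components, and to our knowledge the question has remained open. Our main purpose is to settle it.

We first show that (P5) and the condition $u\in\cM$ are not needed in the results of \cite{TW}.

\begin{thm}\label{t:minimax}
If (P0)--(P4) hold, then $\cN\subset\cM$ and
\[
c=\inf_{u\in\cM}\ \max_{t\in C^+}E(tu)=\inf_{u\in\cH^+}\ \sup_{t\in C^+}E(tu).
\]
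\end{thm}

For power nonlinearities, such characterizations are contained in \cite[Theorem 1.4]{TW} and \cite{CS}.

\begin{thm}\label{t:sym}
Assume (P0)--(P4), let $V_1,\dots,V_k$ be radial, and let $u$ be a ground state.
\begin{itemize}
\item[(i)] We have $d(u)\le\min\{k,N\}$.
\item[(ii)] If $k=2$ and (P6) holds, then $u_1$ and $u_2$ are foliated Schwarz symmetric with respect to antipodal points.
\end{itemize}
\end{thm}

Part (i) only adds the case $k=N-1$ to the theorem of Mari\c s. Our main result states that it cannot be improved for any $k\ge3$.

\begin{thm}\label{t:main}
Let $k\ge3$ and $N\ge2$, and let $\Omega\subset\R^N$ be any ball or annulus. Then there exist smooth radial potentials $V_i\ge0$ and a function $P$, symmetric in its variables, such that (P0)--(P6) hold and every ground state $u$ of \eqref{sys} satisfies
\[
d(u)=\min\{k,N\}.
\]
More precisely, the group $\{R\in O(N):u\circ R=u\}$ is conjugate to $O(N-k)$ if $k<N$, and it is trivial if $k\ge N$.
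\end{thm}

Hence the optimal bound for $d(u)$ among strictly competitive systems is $1$ if $k=2$ (see \cite[Remark 5.4]{TW} for nonradial examples), and $\min\{k,N\}$ if $k\ge3$. The same loss of symmetry occurs for the standard power system
\begin{equation}\label{power}
-\Delta u_i+V_i(x)u_i=u_i^{p-1}-\beta u_i^{p/2-1}\sum_{j\ne i}u_j^{p/2},\qquad u_i\in H^1_0(\Omega),
\end{equation}
which corresponds to $P(u)=\frac1p\sum_i|u_i|^p-\frac{2\beta}p\sum_{i<j}|u_iu_j|^{p/2}$.

\begin{thm}\label{t:power}
Let $k\ge3$, $N\ge2$ and $2<p<2^*$, and let $\Omega$ be any ball or annulus. For every sufficiently large $\beta$ there exist smooth radial potentials $V_i$, with $-\Delta+V_i$ coercive on $H^1_0(\Omega)$, such that \eqref{power} has ground states and the symmetry group of each of them fixes pointwise a subspace of dimension $\min\{k,N\}$. In particular $d(u)\ge\min\{k,N\}$, and $u$ has no nontrivial symmetry if $k\ge N$.
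\end{thm}

This includes the cubic system with $k=N=3$. Its ground states are positive solutions, because the existence proof in \cite{TW} uses (P0) only through coercivity. We stress that the potentials in Theorem \ref{t:power} depend on $\beta$, and that we do not claim (P0) for them. We do not know whether the bound $k$ can be lowered for \eqref{power} with constant potentials.

The idea of the construction is as follows. Most of the energy of the $i$-th component sits on a thin shell, where this component is axially symmetric about a direction $\omega_i$. Its small tails cross further thin shells, on which the potentials let selected pairs of components meet. A direct contact is repulsive, whereas two components which both repel a third one attract each other. We make these two effects cancel on spherical harmonics of degree one, while repulsion prevails in degree two. The interaction energy is then close to a positive combination of the numbers $(\omega_i\cdot\omega_j)^2$, and its minimizers have maximal rank.

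Theorem \ref{t:minimax} is proved in Section \ref{s:pre} and Theorem \ref{t:sym} in Section \ref{s:sym}. In Section \ref{s:sphere} we carry out the cancellation for an auxiliary problem on the sphere. In Section \ref{s:ex} we realize this problem as a limit of systems in $\Omega$, and we prove Theorems \ref{t:main} and \ref{t:power}.

\section{Some preliminaries and the minimax characterization}\label{s:pre}

Our starting point is that (P4) is a convexity condition. Put $\varrho=2+\alpha$, $s_i=u_i^\varrho$ and $\widetilde P(s)=P(u)$. Then
\[
\varrho^2s_is_j\widetilde P_{s_is_j}=P_{u_iu_j}u_iu_j-\delta_{ij}(1+\alpha)P_{u_i}u_i\qquad\text{on }(0,\infty)^k .
\]
Hence, by continuity, (P4) is equivalent to the following property with $\varrho=2+\alpha$:
\begin{equation}\label{convex}
s\mapsto P(s_1^{1/\varrho},\dots,s_k^{1/\varrho})\quad\text{is convex on }C^+.
\end{equation}
For cubic systems a change of variables of this kind is familiar, see e.g.\ \cite{So}. We write $\one=(1,\dots,1)$.

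\begin{lemma}\label{l:fiber}
Suppose that each $\|\cdot\|_i$ is a norm equivalent to the usual one. Let $P\in C^1$ satisfy $P(0)=0$, $|\nabla P(u)|\le C(1+|u|^{p-1})$ and \eqref{convex}, for some $p\in(2,2^*)$ and $\varrho>2$. Let $u\in\cH^+$.
\begin{itemize}
\item[(i)] If $u\notin\cM$, then $\sup_tE(tu)=\infty$, and $tu\notin\cN$ for all $t\in C^+$.
\item[(ii)] If $u\in\cM$, then $t\mapsto E(tu)$ has exactly one maximum point in $C^+$, and this is the only $t\in C^+$ with $tu\in\cN$.
\end{itemize}
\end{lemma}

\begin{proof}
In the variables $s_i=t_i^\varrho$ we have
\[
E(tu)=\psi(s)=\frac12\sum_is_i^{2/\varrho}\|u_i\|_i^2+\chi(s),
\]
where $\chi$ is continuous and concave, and $\chi(0)=0$. Thus $\psi$ is strictly concave. Moreover, $tu\in\cN$ if and only if $s$ is an interior critical point of $\psi$, and such a point is the unique maximum point.

If $u\notin\cM$, there are $s^n\in C^+$ with $|s^n|\to\infty$, $s^n/|s^n|\to\bar s$ and $\psi(s^n)\ge-C$. For $l>0$, concavity gives
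\[
\chi(l\bar s)\ge\limsup_n\, l\,\chi(s^n)/|s^n|\ge0,
\]
because $2/\varrho<1$. Hence $\psi(l\bar s)\to\infty$ as $l\to\infty$, and (i) follows.

If $u\in\cM$, then $\psi$ has a maximum point $s$. If we had $s_j=0$, then
\[
\psi(s+l\one)-\psi(s)\ge\tfrac12l^{2/\varrho}\|u_j\|_j^2+l\bigl(\chi(s+\one)-\chi(s)\bigr)>0
\]
for small $l>0$. So $s$ is an interior point, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:minimax}]
Lemma \ref{l:fiber} applies. By (i) we have $\cN\subset\cM$, and the two infima coincide. By (ii) they are equal to $c$.
\end{proof}

The same argument shows that, whenever Lemma \ref{l:fiber} applies, every ground state $u$ satisfies
\begin{equation}\label{mm}
E(tu)\le c\le\sup_{t'\in C^+}E(t'v)\qquad\text{for all }t\in C^+,\ v\in\cH^+,
\end{equation}
and the first inequality is strict for $t\ne\one$. We also note that ground states exist in this setting as soon as $c<\infty$. Indeed, rescale the components of a minimizing sequence to have $L^p$-norm one. The resulting functions $u^n$ satisfy $\sup_tE(tu^n)\le c+o(1)$, so they are bounded in $H^1_0$. A weak limit $u$ lies in $\cH^+$ and satisfies $\sup_tE(tu)\le c$. By Lemma \ref{l:fiber}, some $tu$ is a ground state.

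\section{The symmetry of ground states}\label{s:sym}

By elliptic regularity, ground states belong to $W^{2,r}(\Omega;\R^k)$ for all $r<\infty$. For part (i) of Theorem \ref{t:sym} we combine the Borsuk--Ulam argument of \cite{Ma} with the reflection method of Lopes \cite{Lo}. For part (ii) we run the polarization argument of \cite{TW}, with Lemma \ref{l:fiber} as the new input.

\begin{proof}[Proof of Theorem \ref{t:sym}]
(i) We may assume $k<N$. For a unit vector $e$ put
\[
\phi_i(e)=\int_{\Omega\cap\{x\cdot e>0\}}\bigl(|\nabla u_i|^2+V_iu_i^2-P_{u_i}(u)u_i\bigr)\,dx .
\]
The map $\phi=(\phi_1,\dots,\phi_k)$ is continuous, and it is odd because $u\in\cN$. Suppose that $\phi(e)=0$, and let $u^\pm$ be the even extensions of $u$ from the half-spaces $\{\pm x\cdot e>0\}$. Then $u^\pm\in\cN$ and $E(u^+)+E(u^-)=2c$, so $u^+$ is a ground state and solves \eqref{sys}. The difference $w=u-u^+$ satisfies $|\Delta w|\le C|w|$ and vanishes in half of $\Omega$. By unique continuation $w\equiv0$, so $u$ is symmetric with respect to $e^\perp$.

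Applying the Borsuk--Ulam theorem $N-k$ times, we find orthonormal zeros $e_1,\dots,e_{N-k}$ of $\phi$. Let $W$ be the orthogonal complement of their span. Then $u$ is invariant under the map which equals the identity on $W$ and minus the identity on $W^\perp$. Hence $\phi(e)=\phi(-e)=0$ for every unit vector $e\in W^\perp$. The corresponding reflections generate $O(W^\perp)$.

(ii) Let $H$ be a half-space with $0\in\partial H$, and let $\sigma$ be the reflection at $\partial H$. Define
\[
u^H=\bigl(\max\{u_1,u_1\circ\sigma\},\ \min\{u_2,u_2\circ\sigma\}\bigr)\quad\text{in }\Omega\cap H,
\]
and interchange $\max$ and $\min$ in $\Omega\setminus H$. This preserves the norms $\|\cdot\|_i$ and, by (P6), does not decrease $\int P(tu)$, see \cite[Lemmas 4.2 and 4.5]{TW}. Hence $E(tu^H)\le E(tu)\le c$ for all $t$. By Lemma \ref{l:fiber}, $tu^H\in\cN$ for some $t$. For this $t$ we get $E(tu)=c$, so $t=\one$ and $u^H$ is a ground state.

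Let $x_0$ maximize $u_1$ on some sphere in $\Omega$ centered at the origin, and let $H$ contain $x_0$ in its interior. In $\Omega\cap H$, the function $w=u_1^H-u_1\ge0$ satisfies
\[
-\Delta w+a(x)w=P_{u_1}(u_1^H,u_2^H)-P_{u_1}(u_1^H,u_2)\ge0
\]
with a bounded coefficient $a$, and $w(x_0)=0$. The strong maximum principle gives $w=0$, and then (P6) gives $u_2^H=u_2$. Thus $u^H=u$ for all such $H$. This property characterizes the asserted symmetry, see \cite{Br} or \cite[Proposition 4.1]{TW}.
\end{proof}

\section{An auxiliary problem on the sphere}\label{s:sphere}

From now on we fix $k\ge3$, $p\in(2,2^*)$ and $q\in\{2,p\}$. The choice $q=2$ will lead to Theorem \ref{t:main}, and $q=p$ to Theorem \ref{t:power}. We equip $\Sp=S^{N-1}$ with the uniform probability measure, and we write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\Sp)$. Let $\Pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$, which have eigenvalue $\Lambda_\ell=\ell(\ell+N-2)$.

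\subsection{A scalar problem}
With $m_*=(N-1)/(p-2)$, one has
\begin{equation}\label{beck}
\|\nabla z\|^2+m_*\|z\|^2\ge m_*\|z\|_{L^p}^2\quad\text{for }z\in H^1(\Sp),
\end{equation}
with equality only for constants. This inequality is due to Bidaut-V\'eron and V\'eron \cite{BV} and Beckner \cite{Be}. See \cite[Theorem 6]{BDS} for a statement which includes the equality case for all $N\ge2$. For $m,\lambda>0$ we put
\[
A_0(z)=\|\nabla z\|^2+m\|z\|^2,\qquad B_0(z)=\lambda\|z\|_{L^p}^p .
\]

\begin{lemma}\label{l:Z}
There are arbitrarily small $\eta>0$ for which one can find $m,\lambda,\kappa>0$ and smooth positive functions $Z_\omega(\theta)=Z(\omega\cdot\theta)$, $\omega\in\Sp$, of mean value one, with the following properties.
\begin{itemize}
\item[(i)] $A_0(z)\ge\kappa^{1-2/p}B_0(z)^{2/p}$ for all $z\in H^1(\Sp)$. The nonnegative functions with $A_0(z)=B_0(z)=\kappa$ are exactly the functions $Z_\omega$.
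\item[(ii)] $Z_\omega=1+\eta\,\omega\cdot\theta+c_0\eta^2\bigl((\omega\cdot\theta)^2-\frac1N\bigr)+O(\eta^3)$ uniformly on $\Sp$. Here $c_0>0$ and the constant in the remainder depend only on $N$ and $p$.
\end{itemize}
\end{lemma}

\begin{proof}
For $m>m_*$, the quotient $A_0(z)/\|z\|_{L^p}^2$ has nonnegative minimizers by compactness. They are not constant, since the second variation at a constant is negative on harmonics of degree one. We normalize them so that
\begin{equation}\label{scalar}
-\Delta z+mz=mz^{p-1}.
\end{equation}
By \eqref{beck}, compactness and elliptic regularity, they converge to $1$ in $C^{2,1/2}(\Sp)$ as $m\downarrow m_*$.

The linearization of \eqref{scalar} at $(z,m)=(1,m_*)$ is $-\Delta-\Lambda_1$. By the Lyapunov--Schmidt reduction, the solutions near this point have the form $z=1+a\cdot\theta+\psi(a,m)$ with $a\in\R^N$. Here $\Pi_1\psi=0$, and $\psi$ is analytic, $O(N)$-equivariant and of order $|a|^2$. Write $a=\eta\omega$ with $\eta\ge0$ and $\omega\in\Sp$. By equivariance, $z$ is a function of $\omega\cdot\theta$, and the reduced equation takes the form $\eta\,\Gamma(\eta,m)=0$, where $\Gamma$ is analytic and $\Gamma(0,m)=N-1-(p-2)m$.

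Hence the nonconstant solutions correspond to an analytic curve $m=m(\eta)$. This function is not constant, because such solutions exist for all $m>m_*$ near $m_*$. It is therefore injective for small $\eta>0$. Consequently, for $m$ close to $m_*$, the minimizers form a single $O(N)$-orbit.

Finally, $\psi=\eta^2\psi_2+O(\eta^3)$, where
\[
(-\Delta-\Lambda_1)\psi_2=\tfrac12(N-1)(p-1)(\omega\cdot\theta)^2 .
\]
So $\psi_2$ is a constant plus a positive multiple of $(\omega\cdot\theta)^2-1/N$. Let $\bar z=1+O(\eta^2)$ be the mean value of $z$. The lemma follows with $Z_\omega=z/\bar z$, $\lambda=m\bar z^{p-2}$ and $\kappa=A_0(Z_\omega)$.
\end{proof}

\subsection{A finite network}
We introduce a finite set of \emph{sites}, arranged in one chain for each component:
\[
z_i-y_i-w_i-v_i\quad(i=1,2),\qquad z_3-y_3-v_3,\qquad z_j-y_j\quad(4\le j\le k).
\]
The sites $z_i$ are called \emph{sources}, and neighbors in a chain form a \emph{link}. Sites of different chains will interact through the function
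\[
g(s,t)=\frac4{q^2}|st|^{q/2}-\frac1q(s^2+t^2).
\]
At the point $(1,1)$ we have $\nabla g=0$, $g_{st}=1$ and $g_{ss}=g_{tt}=\nu:=1-4/q$. Since the first term of $g$ is nonnegative, there is $C_0>0$ such that
\begin{equation}\label{g}
g(1+s,1+t)-g(1,1)\ge-C_0(s^2+t^2)\qquad\text{for all }s,t\in\R .
\end{equation}

Let $K$ be a large number. We put $b=\sqrt{2K}$ and $\ep=(K-\nu(k-1)b)/\Lambda_1$, and for $\Lambda\ge\Lambda_1$ we define
\[
\gamma(\Lambda)=\frac{2K}{K+\nu(k-1)b+\ep\Lambda},\qquad D(\Lambda)=K+\nu(2b+1)+\ep\Lambda-2\gamma(\Lambda).
\]
Then $\gamma$ is positive and strictly decreasing, with $\gamma(\Lambda_1)=1$. The function $D$ is strictly increasing, with $D(\Lambda_1)=2K+O(\sqrt K)$. Set
\[
f_1=\gamma,\quad f_2=\gamma-1,\quad f_3=K,\quad f_j=2\gamma\ \ (j\ge4),\qquad e_{ij}=\frac{f_if_j}D+n_{ij}\gamma\quad(i<j),
\]
where $n_{ij}$ counts how many of the two sets $\{1\}\cup\{4,\dots,k\}$ and $\{2\}\cup\{4,\dots,k\}$ contain both $i$ and $j$. For large $K$ we have $e_{12}(\Lambda_1)=e_{23}(\Lambda_1)=0$, and $0<e_{ij}(\Lambda_1)\le3$ for all other pairs. Moreover,
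\begin{equation}\label{e}
e_{ij}(\Lambda_1)>e_{ij}(\Lambda_2)\qquad\text{for all }i<j .
\end{equation}
Indeed, if $2\notin\{i,j\}$, then $f_if_j/D$ is strictly decreasing. If $2\in\{i,j\}$, it vanishes at $\Lambda_1$ and is negative at $\Lambda_2$.

The following pairs of sites $\{a,a'\}$ are called \emph{contacts}, and they carry weights $b_{aa'}>0$:
\begin{itemize}
\item $\{v_2,y_1\}$, $\{v_2,v_3\}$, $\{v_2,y_j\}$ and $\{v_1,y_2\}$, $\{v_1,v_3\}$, $\{v_1,y_j\}$, for $j\ge4$, with weight $b$;
\item $\{y_2,v_3\}$, with weight $1$;
\item $\{y_i,y_j\}$, for $i<j$ and $(i,j)\ne(1,2),(2,3)$, with weight $e_{ij}(\Lambda_1)$.
\end{itemize}
Let $b_a$ be the total weight of the contacts containing $a$, and let $b_*=\sum_ab_a$. Since $b_*=O(\sqrt K)$, we may now fix $K$ so large that also
\begin{equation}\label{K}
\ep>b_*,\qquad K\ge32(1+C_0)b_* .
\end{equation}
Given $\delta\in(0,1/b_*)$, we put $\ep_a=\ep$ for the sites $v_i$, and $\ep_a=1/\delta$ for the sites $y_i$ and $w_i$.

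A \emph{configuration} is a family $\xi=(\xi_a)$ of functions in $H^1(\Sp)$, indexed by the sites, such that $\xi_{z_i}=Z_{\omega_i}$ for some $\omega=(\omega_1,\dots,\omega_k)\in\Sp^k$. Its energy is
\[
J(\xi)=\frac12\sum_{a\text{ not a source}}\ep_a\|\nabla\xi_a\|^2+\frac K2\sum_{\text{links}}\|\xi_a-\xi_{a'}\|^2+\sum_{\text{contacts}}b_{aa'}\int_{\Sp}g(\xi_a,\xi_{a'}).
\]
We call $k$ vectors in $\R^N$ \emph{degenerate} if their span has dimension less than $\min\{k,N\}$. This is a closed condition. A configuration is called degenerate if $\omega$ is degenerate.

\begin{prop}\label{p:net}
One can choose $\eta$ and $\delta$ so that there is a smooth positive configuration $\xi^*$ with $J(\xi^*)<J(\xi)$ for every degenerate configuration $\xi$.
\end{prop}

\begin{proof}
Let $Y_\omega$ be the solution of $-\Delta Y_\omega=K(Z_\omega-1)$ with mean value zero. We write $\xi_a=1+\delta\zeta_a$ if $a$ is not a source, and we put $\zeta_{z_i}=0$. Then
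\[
\frac1{2\delta}\|\nabla\xi_{y_i}\|^2+\frac K2\|Z_{\omega_i}-\xi_{y_i}\|^2
=\frac\delta2\|\nabla(\zeta_{y_i}-Y_{\omega_i})\|^2+\frac{K\delta^2}2\|\zeta_{y_i}\|^2+\frac K2\|Z_{\omega_i}-1\|^2-\frac\delta2\|\nabla Y_{\omega_i}\|^2,
\]
and the last two terms do not depend on $\omega_i$. Hence $J(\xi)=\mathrm{const}+\delta^2F_\delta(\omega,\zeta)$, where
\begin{align*}
F_\delta(\omega,\zeta)={}&\frac1{2\delta}\Bigl(\sum_{i=1}^k\|\nabla(\zeta_{y_i}-Y_{\omega_i})\|^2+\sum_{i=1}^2\|\nabla\zeta_{w_i}\|^2\Bigr)+\frac\ep2\sum_{i=1}^3\|\nabla\zeta_{v_i}\|^2\\
&+\frac K2\sum_{\text{links}}\|\zeta_a-\zeta_{a'}\|^2+\sum_{\text{contacts}}b_{aa'}\int_{\Sp}\frac{g(1+\delta\zeta_a,1+\delta\zeta_{a'})-g(1,1)}{\delta^2}.
\end{align*}
Every site is at most three links away from a source. So $\|\zeta_a\|^2$ is at most three times the sum over links, and \eqref{g} and \eqref{K} show that
\begin{equation}\label{coer}
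\text{the second line is at least }\ \frac K4\sum_{\text{links}}\|\zeta_a-\zeta_{a'}\|^2 .
\end{equation}
Let $F_0(\zeta)$ be obtained from $F_\delta$ by omitting the term with the factor $1/(2\delta)$, and by replacing the last integrand with $\frac\nu2(\zeta_a^2+\zeta_{a'}^2)+\zeta_a\zeta_{a'}$. Then \eqref{coer} also holds for $F_0$. Define
\begin{equation}\label{F}
F(\omega)=\inf\{F_0(\zeta):\ \nabla\zeta_{y_i}=\nabla Y_{\omega_i}\ (1\le i\le k),\ \ \nabla\zeta_{w_1}=\nabla\zeta_{w_2}=0\}.
\end{equation}

\emph{Step 1: computation of $F$.} The problem \eqref{F} decouples in spherical harmonics. The minimum in degree zero is $0$, by \eqref{coer}. Fix a harmonic of degree $\ell\ge1$, let $\Lambda=\Lambda_\ell$, and denote the coefficient of $\zeta_a$ by the name of the site $a$. Then $w_1=w_2=0$, and the $y_i$ are prescribed. Put $\hat y=\sum_{j\ge4}y_j$. Apart from multiples of the squares $y_i^2$, the contribution to $F_0$ is
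\begin{align*}
&\frac{b^2}{2\gamma}(v_1^2+v_2^2)+bv_2(y_1+v_3+\hat y)+bv_1(y_2+v_3+\hat y)\\
&\qquad+\frac{D+2\gamma}2v_3^2+(y_2-Ky_3)v_3+\sum_{i<j}e_{ij}(\Lambda_1)y_iy_j .
\end{align*}
Minimizing in $v_1$ and $v_2$ gives
\[
\frac D2v_3^2-v_3\sum_if_iy_i-\frac\gamma2(y_1+\hat y)^2-\frac\gamma2(y_2+\hat y)^2+\sum_{i<j}e_{ij}(\Lambda_1)y_iy_j .
\]
After minimizing in $v_3$, the coefficient of $y_iy_j$ is therefore $e_{ij}(\Lambda_1)-e_{ij}(\Lambda)$. All coefficients, including those of the squares, are bounded functions of $\Lambda$, and $\|\Pi_\ell Y_{\omega_i}\|$ does not depend on $\omega_i$. Consequently
\[
F(\omega)=\mathrm{const}+\sum_{i<j}\sum_{\ell\ge2}\bigl(e_{ij}(\Lambda_1)-e_{ij}(\Lambda_\ell)\bigr)\langle\Pi_\ell Y_{\omega_i},\Pi_\ell Y_{\omega_j}\rangle .
\]
The degree one has dropped out.

\emph{Step 2: choice of $\eta$.} We have
\[
\int_{\Sp}\Bigl((\omega_i\cdot\theta)^2-\frac1N\Bigr)\Bigl((\omega_j\cdot\theta)^2-\frac1N\Bigr)=\frac2{N(N+2)}\Bigl((\omega_i\cdot\omega_j)^2-\frac1N\Bigr).
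\]
By Lemma \ref{l:Z}(ii), there is thus $c_1>0$, independent of $\eta$, such that
\[
F(\omega)=\mathrm{const}+c_1\eta^4\Phi(\omega)+O(\eta^5),\qquad
\Phi(\omega)=\sum_{i<j}\bigl(e_{ij}(\Lambda_1)-e_{ij}(\Lambda_2)\bigr)(\omega_i\cdot\omega_j)^2,
\]
uniformly in $\omega$. Let $\mathcal D\subset\Sp^k$ be the compact set of degenerate $k$-tuples. If $\omega\in\mathcal D$, then $\omega_i\cdot\omega_j\ne0$ for some $i\ne j$, and there is a unit vector orthogonal to $\omega_1,\dots,\omega_k$. Replacing $\omega_i$ with this vector strictly decreases $\Phi$, by \eqref{e}. Hence $\min\Phi<\min_{\mathcal D}\Phi$. We fix $\eta$ so small that $\inf F<\inf_{\mathcal D}F$ and $\Pi_1Z_\omega\ne0$.

\emph{Step 3: choice of $\delta$.} By density there are $\omega^*$ and a smooth $\zeta^*$, admissible in \eqref{F} for $\omega^*$, with $F_0(\zeta^*)<\inf_{\mathcal D}F$. Clearly $F_\delta(\omega^*,\zeta^*)\to F_0(\zeta^*)$ as $\delta\to0$. Let $\xi^*$ be the corresponding configuration, which is positive for small $\delta$.

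Suppose that, along a sequence $\delta\to0$, there are $\omega^\delta\in\mathcal D$ and $\zeta^\delta$ with $F_\delta(\omega^\delta,\zeta^\delta)\le F_\delta(\omega^*,\zeta^*)$. By \eqref{coer}, $\zeta^\delta$ is bounded in $H^1$. Along a subsequence, $\omega^\delta\to\omega\in\mathcal D$, and $\zeta^\delta\to\zeta$ weakly in $H^1$, strongly in $L^2$ and almost everywhere. Because of the term with the factor $1/(2\delta)$, the limit $\zeta$ is admissible in \eqref{F} for $\omega$. Fatou's lemma, which applies by \eqref{g}, yields
\[
F(\omega)\le F_0(\zeta)\le\liminf F_\delta(\omega^\delta,\zeta^\delta)\le F_0(\zeta^*),
\]
a contradiction. So every sufficiently small $\delta$ has the required property.
\end{proof}

\section{Systems whose ground states have minimal symmetry}\label{s:ex}

We fix all the data of Proposition \ref{p:net}. After a dilation we may assume that $\Omega$ contains the unit sphere. Let $\vartheta=1-N(\frac12-\frac1p)\in(0,1)$. On the cylinder $(0,1)\times\Sp$ we have the interpolation inequality
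\begin{equation}\label{GN}
\|\varphi\|_{L^p}\le C\|\varphi\|_{L^2}^{\vartheta}\|\varphi\|_{H^1}^{1-\vartheta}.
\end{equation}
Fix an integer $n\ge5$ with $n\vartheta>2$ and $n(p-2)>2$. Our last parameter is a small number $\tau>0$, and we put
\[
T=\tau^n,\qquad P_0(u)=\frac\lambda p\sum_i|u_i|^p-\frac4{q^2}\tau^{2-q}\sum_{i<j}|u_iu_j|^{q/2}.
\]

\subsection{A weighted functional}
We distribute the sites over six \emph{stages}, according to the following table.
\[
\begin{array}{c|cccccc}
\text{stage}&1&2&3&4&5&6\\ \hline
i=1&z_1&y_1&y_1&w_1&v_1&v_1\\
i=2&v_2&v_2&v_2&w_2&y_2&z_2\\
i=3&z_3&y_3&v_3&v_3&v_3&v_3\\
i\ge4&z_i&y_i&y_i&y_i&y_i&y_i
\end{array}
\]
Each row runs through its chain in order, and the two sites of each contact occur together in one of the columns $2$, $3$, $5$. We take the following intervals, called \emph{cells}:
\begin{itemize}
\item for each source $z_i$, a cell of length $T\tau$, in which $z_i$ is \emph{active};
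\item for each contact $\{a,a'\}$, a cell of length $b_{aa'}T$, in which $a$ and $a'$ are active;
\item for each site $a$ other than a source, a cell of length $(\ep_a-b_a)T$, in which $a$ is active.
\end{itemize}
A site $a$ other than a source is thus active on a total length $\ep_aT$. We assign each cell to a stage whose column contains its active sites. Starting at $r=1$, we place the cells one after another on the radial axis, stage by stage, and we leave a \emph{gap} of length $T$ between consecutive stages. Cells and gaps fill an interval $I=(1,1+O(T))$. Let $\Sigma=\{x:|x|\in I\}$.

The gaps at which row $i$ changes its entry are the \emph{link gaps} of component $i$. They divide $I$ into intervals $I_a$, one for each site $a$ of this component. We define piecewise constant radial functions by
\[
(\rho_i,\mu_i)=
\begin{cases}
(1,\ m)&\text{on the cell of the source }z_i,\\
(\tau^2,\ -2/q)&\text{on contact cells with an active site of component }i,\\
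(\tau^2,\ 0)&\text{on the other cells with an active site of component }i,\\
(K\tau^2T^2,\ 0)&\text{on the link gaps of component }i,\\
(\tau^2T,\ 0)&\text{on the rest of }I,\\
(T^2,\ 1)&\text{in }\Omega\setminus\Sigma.
\end{cases}
\]
Let $|S^{N-1}|$ be the surface area of the unit sphere. For $\xi\in\cH^+$ we set
\begin{align*}
\cE(\xi)&=\frac1{|S^{N-1}|T\tau}\int_\Omega\Bigl(\frac12\sum_i\rho_i(|\nabla\xi_i|^2+\mu_i\xi_i^2)-P_0(\sqrt{\rho_1}\,\xi_1,\dots,\sqrt{\rho_k}\,\xi_k)\Bigr)dx\\
&=\sum_i\Bigl(\frac12A_i-\frac1pB_i\Bigr)+\sum_{i<j}C_{ij}.
\end{align*}
Here $A_i$ is the quadratic term in $\xi_i$, $B_i$ comes from $\lambda|u_i|^p$, and $C_{ij}\ge0$ comes from the coupling.

We write $\xi_i(r)$ for the function $\theta\mapsto\xi_i(r\theta)$, and $\bar\xi_i$ for its average in $r$ over the cell of $z_i$. We call $\xi$ \emph{normalized} if $B_i=\kappa$ for all $i$, and \emph{degenerate} if the vectors
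\[
X_i=\int_{\Sp}\bar\xi_i(\theta)\,\theta\ \in\R^N,\qquad i=1,\dots,k,
\]
are degenerate.

\begin{prop}\label{p:real}
For every sufficiently small $\tau$, the forms $A_i$ are coercive on $H^1_0(\Omega)$, and there is $\hat\xi\in\cH^+$ such that $\cE(t\hat\xi)\le C-|t|^p/C$ for $t\in C^+$ and
\begin{equation}\label{gap}
\sup_{t\in C^+}\cE(t\hat\xi)<\inf\{\cE(\xi):\ \xi\in\cH^+\text{ is normalized and degenerate}\}.
\end{equation}
\end{prop}

\begin{proof}
All constants in this proof are independent of $\tau$.

\emph{Step 1: coercivity.} Let $A_i^0$ be the average of $A_0(\xi_i(r))$ over the cell of $z_i$, and let $A_i^{\rm out}$ be the contribution of $\Omega\setminus\Sigma$ to $A_i$. Put
\[
\cR_i=\frac1{T\tau^2}\int_I\rho_i\|\partial_r\xi_i\|^2dr,\qquad
\Theta_i=\frac1{T\tau^2}\int_{I'}\rho_i\|\nabla_\theta\xi_i\|^2dr,\qquad
L_i=\frac2{qT}\int_{I''}\|\xi_i(r)\|^2dr,
\]
where $I'$ is $I$ without the cell of $z_i$, and $I''=\{\mu_i<0\}$. Since $r=1+O(T)$ on $I$,
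\begin{equation}\label{dec}
A_i=A_i^0+\tau(\cR_i+\Theta_i-L_i)+A_i^{\rm out}+O(T)\bigl(A_i^0+\tau(\cR_i+\Theta_i+L_i)\bigr).
\end{equation}
The integral of $T\tau^2/\rho_i$ equals $1/K$ over each link gap, and it is $O(T)$ over the rest of $I$. There are at most three link gaps. So the Cauchy--Schwarz inequality gives, for small $\tau$,
\begin{equation}\label{osc}
\|\xi_i(r)-\xi_i(r')\|^2\le
\begin{cases}4\cR_i/K&\text{for }r,r'\in I,\\ CT\cR_i&\text{for }r,r'\in\overline{I_a}.\end{cases}
\end{equation}
Using \eqref{K}, we obtain
\begin{equation}\label{L}
\|\xi_i(r)\|^2\le2\|\bar\xi_i\|^2+\frac8K\cR_i\quad\text{on }I,\qquad L_i\le2b_*\|\bar\xi_i\|^2+\frac14\cR_i .
\end{equation}
By Jensen's inequality, $m\|\bar\xi_i\|^2\le A_0(\bar\xi_i)\le A_i^0$. Hence, for small $\tau$,
\begin{equation}\label{pos}
A_i\ge\tfrac12\bigl(A_i^0+\tau\cR_i+\tau\Theta_i+A_i^{\rm out}\bigr),
\end{equation}
and $A_i$ is coercive.

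\emph{Step 2: the upper bound.} Let $\hat\xi_i(r)=\xi_a^*$ for $r\in I_a$, and interpolate linearly across the link gaps. Outside $\Sigma$, extend the two boundary values independently of $r$. Then multiply by a fixed nonnegative cutoff function in $C_c^\infty(\Omega\setminus\{0\})$ which equals one near the unit sphere. We evaluate $A_i$, $B_i$ and $C_{ij}$ at $\hat\xi$, up to errors $o(\tau)$.

The cell of $z_i$ contributes $\kappa$ to both $A_i$ and $B_i$. The remainder of $B_i$ is $O(\tau^{p-1})$. A link gap contributes $\tau K\|\xi_a^*-\xi_{a'}^*\|^2$ to $A_i$. The cells in which a site $a\ne z_i$ of component $i$ is active contribute
\[
\tau\Bigl(\ep_a\|\nabla\xi_a^*\|^2-\frac2qb_a\|\xi_a^*\|^2\Bigr),
\]
and the remainder of $A_i$ is $O(T/\tau)$. A contact cell contributes $\frac4{q^2}\tau b_{aa'}\int_{\Sp}|\xi_a^*\xi_{a'}^*|^{q/2}$ to the corresponding $C_{ij}$. Elsewhere in $I$ we have $\rho_i\rho_j\le\tau^2T$, which gives a term of order $\tau^{1-q}(\tau^2T)^{q/4}=o(\tau)$. The set $\Omega\setminus\Sigma$ adds $O(\tau^{1-q}T^{q-1})=o(\tau)$ to $C_{ij}$. Altogether,
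\[
\cE(t\hat\xi)=\kappa\sum_i\Bigl(\frac{t_i^2}2-\frac{t_i^p}p\Bigr)+\tau G_\tau(t),\qquad G_\tau(\one)=J(\xi^*)+o(1),
\]
where $G_\tau$ is a linear combination of $t_i^2$, $t_i^p$ and $(t_it_j)^{q/2}$ with bounded coefficients. This gives the growth bound in the statement. It also shows that the maximum points tend to $\one$ as $\tau\to0$. Therefore
\[
\sup_t\cE(t\hat\xi)\le k\kappa\Bigl(\frac12-\frac1p\Bigr)+\tau J(\xi^*)+o(\tau).
\]

\emph{Step 3: a priori estimates.} Suppose that \eqref{gap} fails along a sequence $\tau\to0$. Then there are normalized and degenerate $\xi=\xi^\tau$ with
\begin{equation}\label{low}
\frac12\sum_i(A_i-\kappa)+\sum_{i<j}C_{ij}\le\tau J(\xi^*)+o(\tau).
\end{equation}
Put $Q_i=1+\cR_i+\Theta_i$. By \eqref{pos}, the quantities $A_i^0$, $A_i^{\rm out}$ and $\tau Q_i$ are bounded. We claim that
\begin{equation}\label{B}
\kappa=B_i=B_0(\bar\xi_i)+o(\tau)Q_i .
\end{equation}
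To see this, we rescale each cell or gap to $(0,1)$ and view $\xi_i$ as a function on $(0,1)\times\Sp$. There are four kinds of contributions to $B_i$.
\begin{itemize}
\item On the cell of $z_i$, the function $\xi_i$ is bounded in $H^1$, and $\|\xi_i-\bar\xi_i\|_{L^2}\le CT$. By \eqref{GN}, this cell contributes $B_0(\bar\xi_i)+O(T^\vartheta)$.
\item On the other cells with an active site of component $i$, we have $\|\xi_i\|_{H^1}^2\le CQ_i$ by \eqref{L}. They contribute at most $C\tau^{p-1}Q_i^{p/2}\le C\tau^{p/2}Q_i$.
\item The remaining cells and the gaps have lengths between $T\tau$ and $CT$, and $\rho_i\le\tau^2T$ on them. So $\varphi=\sqrt{\rho_i}\,\xi_i$ satisfies $\|\nabla\varphi\|_{L^2}^2\le\tau Q_i\le C$, and $\|\varphi\|_{L^2}^2\le CT$ by \eqref{L}. By \eqref{GN}, they contribute at most $C\tau^{-1}T^\vartheta$.
\item Finally, $\|T\xi_i\|_{H^1(\Omega\setminus\Sigma)}^2\le CT\tau$. The Sobolev constant of $\Omega\setminus\overline\Sigma$ stays bounded, so this region contributes at most $C(T\tau)^{p/2-1}$.
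\end{itemize}
By the choice of $n$, this proves \eqref{B}.

Lemma \ref{l:Z}(i) now gives $A_i^0\ge A_0(\bar\xi_i)\ge\kappa-o(\tau)Q_i$. Inserting this and \eqref{dec} into \eqref{low}, we find
\begin{equation}\label{last}
\frac12\sum_i(\cR_i+\Theta_i-L_i)+\frac1\tau\sum_{i<j}C_{ij}\le J(\xi^*)+o(1)\sum_iQ_i .
\end{equation}
Since $L_i\le C+\cR_i/4$, it follows that every $Q_i$ is bounded. Then \eqref{dec}, \eqref{low} and \eqref{B} show that $A_0(\bar\xi_i)\to\kappa$ and $B_0(\bar\xi_i)\to\kappa$.

\emph{Step 4: passage to the limit.} By compactness and Lemma \ref{l:Z}(i), along a subsequence $\bar\xi_i$ converges in $L^p(\Sp)$ to some $\xi^0_{z_i}=Z_{\omega_i}$. Hence $X_i$ converges to a nonzero multiple of $\omega_i$, and so $\omega$ is degenerate.

For any other site $a$ of component $i$, let $\xi_a^\tau$ be the average of $\xi_i(r)$ over the cells in which $a$ is active. Summing over these sites, Jensen's inequality gives
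\[
\sum_a\ep_a\|\nabla\xi_a^\tau\|^2\le\Theta_i .
\]
In view of \eqref{L}, we may assume that $\xi_a^\tau\to\xi_a^0$ weakly in $H^1(\Sp)$ and strongly in $L^2(\Sp)$. By \eqref{osc}, $\|\xi_i(r)-\xi_a^0\|\to0$ uniformly for $r\in\overline{I_a}$, and this holds for the sources too. Consequently, with sums restricted to component $i$,
\[
\liminf\Theta_i\ge\sum_a\ep_a\|\nabla\xi_a^0\|^2,\quad
\liminf\cR_i\ge K\sum_{\text{links}}\|\xi_a^0-\xi_{a'}^0\|^2,\quad
L_i\to\frac2q\sum_ab_a\|\xi_a^0\|^2 .
\]
The second inequality is the Cauchy--Schwarz inequality on the link gaps. Keeping only the contact cells in $C_{ij}$ and using Fatou's lemma, we also get
\[
\liminf\frac1\tau\sum_{i<j}C_{ij}\ge\frac4{q^2}\sum_{\text{contacts}}b_{aa'}\int_{\Sp}|\xi_a^0\xi_{a'}^0|^{q/2}.
\]
Thus \eqref{last} yields $J(\xi^0)\le J(\xi^*)$ for the degenerate configuration $\xi^0$. This contradicts Proposition \ref{p:net}.
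\end{proof}

\subsection{From weights to potentials}
Fix $\tau$ as in Proposition \ref{p:real}. For small $h>0$, choose smooth radial functions $U_i\ge\sqrt{\rho_i}$ and $\tilde\mu_i\ge\rho_i\mu_i$ which are bounded independently of $h$. We require equality outside the $h$-neighborhood of the finitely many spheres on which the weights jump. Put
\[
V_i=\frac{\Delta U_i}{U_i}+\frac{\tilde\mu_i}{U_i^2}.
\]
With the classical substitution $u_i=U_i\xi_i$, an integration by parts gives
\[
\|u_i\|_i^2=\int_\Omega\bigl(U_i^2|\nabla\xi_i|^2+\tilde\mu_i\xi_i^2\bigr)\,dx\ge|S^{N-1}|\,T\tau A_i .
\]
In particular, $-\Delta+V_i$ is coercive. Let $E_0$ be the energy with these potentials and the nonlinearity $P_0$, and let $\widetilde\cE(\xi)=E_0(U\xi)/(|S^{N-1}|T\tau)$. As $h\to0$, dominated convergence gives
\[
\widetilde\cE(t\hat\xi)\le\cE(t\hat\xi)+o(1)(1+|t|^p).
\]
Since $p<2^*$, H\"older's inequality gives $\widetilde\cE\ge\cE-o(1)$ uniformly on bounded subsets of $H^1_0$. Moreover, normalized functions are bounded in $L^p$. So those among them with $\widetilde\cE\le C$ are bounded in $H^1_0$, uniformly in $h$. Hence the conclusion of Proposition \ref{p:real} holds for $\widetilde\cE$ if $h$ is small. We fix such an $h$, and we put
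\[
\hat u=U\hat\xi,\qquad\mathcal K=\{U\xi:\ \xi\in\cH^+\text{ is normalized and degenerate}\}.
\]
Then $\mathcal K$ is bounded in $L^p$, we have $E_0(t\hat u)\le C-|t|^p/C$, and the inequality
\begin{equation}\label{crit}
\sup_{t\in C^+}E(t\hat u)<\inf_{\mathcal K}E
\end{equation}
holds for $E=E_0$.

\begin{lemma}\label{l:crit}
Let $E$ be any energy to which Lemma \ref{l:fiber} applies and which satisfies \eqref{crit}. Then the symmetry group of each ground state fixes pointwise a subspace of dimension $\min\{k,N\}$.
\end{lemma}

\begin{proof}
Let $u=U\xi$ be a ground state. If $\xi$ were degenerate, then $tu\in\mathcal K$ for a suitable $t$, and \eqref{mm} would contradict \eqref{crit}. So the vectors $X_i$ span a subspace of dimension $\min\{k,N\}$. If $R\in O(N)$ and $u\circ R=u$, then $\xi\circ R=\xi$, and hence $RX_i=X_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:power}]
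Take $q=p$. Then $P_0$ is of class $C^1$. It satisfies \eqref{convex} with $\varrho=p$, because $\sqrt{s_is_j}$ is concave. Ground states of $E_0$ exist by the remark at the end of Section \ref{s:pre}, and Lemma \ref{l:crit} applies to them. After undoing the dilation and multiplying $u$ by a suitable constant, we obtain \eqref{power} with $\beta=\frac2{p\lambda}\tau^{2-p}$. Since $\tau$ can be any sufficiently small number, all large values of $\beta$ occur.
\end{proof}

For Theorem \ref{t:main} we must also make the potentials nonnegative and the nonlinearity $C^2$, without losing (P4). This is the purpose of the quadratic coupling.

\begin{proof}[Proof of Theorem \ref{t:main}]
Take any $p\in(2,2^*)$ and $q=2$, so that
\[
P_0(u)=\frac\lambda p\sum_i|u_i|^p-\sum_{i<j}|u_iu_j| .
\]
Choose $M_0>0$ with $V_i+M_0\ge0$ for all $i$. For $0<\alpha<(p-2)/2$ and $s,t\ge0$ define
\[
H_\alpha(s,t)=\frac{st}{\sqrt{(s+\alpha t)(t+\alpha s)}},\qquad H_\alpha(0,0)=0,
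\]
and put
\[
P(u)=\frac\lambda p\sum_i|u_i|^p+\frac{M_0}2\sum_i|u_i|^{2+\alpha}-\sum_{i<j}H_\alpha\bigl(|u_i|^{2+\alpha},|u_j|^{2+\alpha}\bigr).
\]
Let $E$ be the energy with the potentials $V_i+M_0$ and this nonlinearity. Then (P0) holds, and $P$ is symmetric in its variables.

The function $H_\alpha$ is homogeneous of degree one, it is smooth on the closed quadrant minus the origin, and it vanishes on the axes. So the coupling terms are of class $C^2$ and homogeneous of degree $2+\alpha$, and (P1), (P2) and (P5) follow. Next, $H_\alpha$ is the geometric mean of the concave nondecreasing functions $st/(s+\alpha t)$ and $st/(t+\alpha s)$. It is therefore concave and nondecreasing. This gives (P3), as well as \eqref{convex} with $\varrho=2+\alpha$, which is (P4). For $s,t>0$, both factors have a negative second derivative in $s$, and hence so does $H_\alpha$. By homogeneity,
\[
\partial_s\partial_tH_\alpha=-\frac st\,\partial_s^2H_\alpha>0,
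\]
which is (P6).

We have $0\le H_\alpha(s,t)\le\sqrt{st}$, and $H_\alpha(s,t)\to\sqrt{st}$ locally uniformly as $\alpha\to0$. Thus $P(u)-\frac{M_0}2|u|^2-P_0(u)$ tends to zero locally uniformly, and it is bounded by $C(1+|u|^{1+p/2})$. Since $1+p/2<p$, we infer that
\[
|E(u)-E_0(u)|\le o(1)\bigl(1+\|u\|_{L^p}^p\bigr)\qquad\text{as }\alpha\to0,
\]
uniformly in $u$. Recall that $\mathcal K$ is bounded in $L^p$ and that $E_0(t\hat u)\le C-|t|^p/C$. Hence \eqref{crit} holds for $E$ if $\alpha$ is small.

Let $u$ be a ground state for such an $\alpha$. By Lemma \ref{l:crit}, its symmetry group fixes pointwise a subspace $W_0$ of dimension $\min\{k,N\}$. If $k\ge N$, the group is therefore trivial. If $k<N$, it is contained in $O(W_0^\perp)$. By Theorem \ref{t:sym}(i) it also contains $O(W^\perp)$ for some $W$ with $\dim W\le k$. This forces $W=W_0$, so the group equals $O(W_0^\perp)$. Undoing the dilation preserves (P0)--(P6) and the sign of the potentials, and the proof is complete.
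\end{proof}

\end{document}
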